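\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\m}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\X}{\mathcal X}
\newcommand{\0}{\theta}
\newcommand{\f}{\varphi}
\newcommand{\lb}{\lambda}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Obs}{Obs}

\begin{document}

\title[Partial cohomology and normal extensions]{The third partial cohomology group and arbitrary normal extensions of inverse semigroups}
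\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a normal extension of an inverse semigroup $A$ by an inverse semigroup $S$ we attach an abstract kernel, which is a partial homomorphism from $S$ to the Picard inverse monoid of $A$. We prove that an abstract kernel comes from an extension if and only if a class in a third partial cohomology group is trivial, and that its extensions are then classified by the second group. This removes from the theorems of Dokuchaev, Khrypchenko and Makuta the assumptions that the extension is admissible, that $A$ is a semilattice of groups and that $S$ is a group. We also prove that every third cohomology class of every partial $S$-module is an obstruction.
\end{abstract}

\maketitle

\section*{Introduction}

The theory of Eilenberg and Mac Lane \cite{EM} describes the extensions of a group $A$ by a group $G$ in three statements. A homomorphism $G\to\operatorname{Out}(A)$ comes from an extension exactly when a certain class in $H^3(G,C(A))$ vanishes; the extensions inducing it are then parametrized by $H^2(G,C(A))$; and every third cohomology class occurs as an obstruction. For inverse semigroups, the first two statements were obtained by Lausch \cite{Lausch} in the case of idempotent-separating extensions. Dokuchaev, Khrypchenko and Makuta \cite[Theorems 2.15 and 2.22]{DKM} proved them, in terms of the partial cohomology of \cite{DK,DK3}, for the \emph{admissible} extensions of a semilattice of groups by a group. These are the extensions equivalent to crossed products by twisted partial actions \cite{DK2}. In the direction of the third statement, the same authors \cite{DKM2} described the third order-preserving cohomology group of an $F$-inverse monoid by means of crossed modules. The general normal extension problem, in which the kernel and the quotient are any inverse semigroups, is treated in \cite[Section VI.6]{Petrich}. Recent work on embeddings of normal extensions and on extensions without order-preserving transversals can be found in \cite{Szendrei} and \cite{BCPS}, respectively.\\

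Our aim is to establish the first two statements for \emph{all} normal extensions of inverse semigroups, and the third one for all partial modules. To do so we replace isomorphisms between ideals of $A$ by Morita equivalences between ideals, in the sense of Steinberg \cite{Steinberg} and Uchimura \cite{Uchimura}. The idea of using a Picard group as the target of an abstract kernel comes from the theory of graded rings \cite{Kanzaki,CG}, and it has been applied to partial cohomology of groups and groupoids with values in unital rings in \cite{NOP,DR}. As far as we know, no cohomological classification of normal extensions of inverse semigroups has been given in this generality.\\

Section~\ref{sec:prelim} introduces the inverse monoid $\Pic(A)$, its action on central multipliers and the resulting cohomology groups. In Section~\ref{sec:kernel} we define the abstract kernel of an extension and its obstruction, prove the existence criterion (Theorem~\ref{thm:exist}) and classify the extensions with a given kernel (Theorem~\ref{thm:class}). Section~\ref{sec:clifford} deals with semilattices of groups. There we show that the theorems of \cite{DKM} are the case of kernels with values in a submonoid $\varsigma(A)$ of $\Pic(A)$ (Proposition~\ref{prop:adm}), and we give two small examples of what happens outside this submonoid. In Subsection~\ref{sec:real} we realize every third cohomology class by a kernel with values in $\varsigma(A)$, where $A$ is finite if the data are finite (Theorem~\ref{thm:real}). This identifies the third cohomology group with a group of similarity classes of kernels (Corollary~\ref{cor:similar}).

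\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ and $S$ are inverse semigroups, $E(A)$ is the semilattice of idempotents of $A$, and $C(A)$ is its center. Ideals are two-sided and non-empty, so that $IJ=I\cap J$ for any ideals $I,J$ of $A$. An \emph{$A$-biset} is a set with commuting left and right actions of $A$, and a \emph{biset map} is a map respecting both actions.

\subsection{Partial equivalences}

The next definition is \cite[Definition 2.1]{Steinberg} without the surjectivity of the brackets, as in \cite{Uchimura}. For convenience we include (PE3) among the axioms. The elementary properties below are close to those in these two papers; we prove them in the form we need.

\begin{defn}
A \emph{partial equivalence} over $A$ is a non-empty $A$-biset $X$ admitting maps $\la\ ,\ \ra$ and $[\ ,\ ]$ from $X\times X$ to $A$, called \emph{brackets}, such that for all $x,x',y\in X$ and $a\in A$:
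\begin{enumerate}[label=(PE\arabic*),leftmargin=2cm]
\item $\la ax,y\ra=a\la x,y\ra$ and $[x,ya]=[x,y]a$;
\item $\la y,x\ra=\la x,y\ra\m$ and $[y,x]=[x,y]\m$;
\item $\la xa,y\ra=\la x,ya\m\ra$ and $[ax,y]=[x,a\m y]$;
\item $\la x,x\ra x=x$ and $\la x,y\ra x'=x[y,x']$.
\end{enumerate}
\end{defn}

Put $r(x)=\la x,x\ra$ and $d(x)=[x,x]$. By (PE1) and (PE4) these are idempotents, and $r(x)x=x=xd(x)$. By (PE1) and (PE2) the images of $\la\ ,\ \ra$ and $[\ ,\ ]$ are ideals of $A$, which we denote by $\ran X$ and $\dom X$, respectively.

The basic example is the following. Let $A$ be an inverse subsemigroup of an inverse semigroup $U$, and let $\emptyset\ne X\subseteq U$ satisfy $AX\cup XA\subseteq X$ and $XX\m\cup X\m X\subseteq A$. Then $X$ is a partial equivalence with $\la x,y\ra=xy\m$ and $[x,y]=x\m y$. In particular, each ideal $I$ of $A$ is a partial equivalence with $\ran I=\dom I=I$.

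The axioms are left-right symmetric, and we shall use the mirror images of our statements without further comment.

\begin{lem}\label{lem:basic}
Let $X$ and $Y$ be partial equivalences.
\begin{enumerate}[label=(\alph*)]
\item The brackets of $X$ are determined by its biset structure. A biset map $Y\to X$ is injective if and only if it preserves both brackets. Such a map will be called an \emph{embedding}.
\item For an ideal $I$ one has $IX=\{x\in X\mid r(x)\in I\}$ and $\ran(IX)=I\cap\ran X$.
\item The image of any embedding $Y\to X$ is $(\ran Y)X$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $ex=x$ with $e\in E(A)$, then $er(x)=r(x)$. So $r(x)$ is the least idempotent fixing $x$ on the left, and $d(x)$ is the least one fixing $x$ on the right. The element $a=\la x,y\ra$ satisfies
\[
a=ar(y),\qquad ay=xd(y),
\]
and these conditions determine it, because they give $a=\la ay,y\ra=\la xd(y),y\ra$. Thus both brackets are determined by the actions, and injective biset maps preserve them. Conversely, suppose that $\f$ preserves the brackets and $\f(x)=\f(y)$. Then $d(x)=d(y)$ and $\la x,y\ra=r(y)$, whence $x=xd(y)=\la x,y\ra y=y$.

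(b) The first equality follows from $r(ax)=ar(x)a\m$ and $x=r(x)x$. The inclusion $\ran(IX)\subseteq I\cap\ran X$ is clear. If $a=\la x,y\ra\in I$, then $a=\la aa\m x,a\m ay\ra\in\ran(IX)$.

(c) We may assume that $Y\subseteq X$. For $y,y'\in Y$ and $x\in X$ we have $y=r(y)y\in(\ran Y)X$ and $\la y,y'\ra x=y[y',x]\in Y$.
\end{proof}

\subsection{The inverse monoid \texorpdfstring{$\Pic(A)$}{Pic(A)}}

The \emph{dual} of a partial equivalence $X$ is the partial equivalence $X^*=\{x^*\mid x\in X\}$ with
\[
ax^*=(xa\m)^*,\quad x^*a=(a\m x)^*,\quad \la x^*,y^*\ra=[x,y],\quad [x^*,y^*]=\la x,y\ra.
\]
The \emph{tensor product} $X\otimes Y$ is the biset obtained from $X\times Y$ by identifying $(xa,y)$ with $(x,ay)$. As in \cite[Proposition 2.5]{Steinberg}, we set
\begin{align}\label{eq:tensor}
\la x\otimes y,x'\otimes y'\ra=\la x\la y,y'\ra,x'\ra,\qquad [x\otimes y,x'\otimes y']=[y,[x,x']y'].
\end{align}
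Axioms (PE1)--(PE3) for $X$ and $Y$ show that these brackets are well defined and satisfy (PE1)--(PE3). Moreover,
\[
\la x\otimes y,x'\otimes y'\ra(x''\otimes y'')=x\otimes\la y,y'\ra[x',x'']y''=(x\otimes y)[x'\otimes y',x''\otimes y''],
\]
and the middle term equals $x\otimes y$ when the three tensors coincide. So $X\otimes Y$ is a partial equivalence. By \eqref{eq:tensor}, a tensor product of embeddings is an embedding, and
\begin{align}\label{eq:r-tensor}
r(x\otimes y)=r(xr(y)).
\end{align}
The tensor product is associative, and $(X\otimes Y)^*\cong Y^*\otimes X^*$. For an ideal $I$ there are isomorphisms
\begin{align}\label{eq:isos}
I\otimes X\to IX,\ a\otimes x\mapsto ax,\qquad X\otimes X^*\to\ran X,\ x\otimes y^*\mapsto\la x,y\ra.
\end{align}
Indeed, both are surjective biset maps, and both preserve the brackets. For the second one, the brackets of $x\otimes y^*$ and $x'\otimes y'^*$ are $\la x[y,y'],x'\ra=\la x,y\ra\la x',y'\ra\m$ and $\la y,y'[x',x]\ra=\la x,y\ra\m\la x',y'\ra$.

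\begin{defn}
We denote by $\Pic(A)$ the monoid of isomorphism classes $[X]$ of partial equivalences over $A$, with the product $[X][Y]=[X\otimes Y]$ and the identity $[A]$.
\end{defn}

These classes form a set, since $x=\la x,y\ra y$ whenever $d(x)=d(y)$, so that $|X|\le|A|^2$.

\begin{prop}\label{prop:pic}
The monoid $\Pic(A)$ is inverse, with $[X]\m=[X^*]$ and $[X][X]\m=[\ran X]$. Its idempotents are the classes of the ideals of $A$. One has $[Y]\le[X]$ if and only if $Y$ embeds into $X$.
\end{prop}
\begin{proof}
For $p=[X]$ write $p^*=[X^*]$. By \eqref{eq:isos} we have $pp^*=[\ran X]$, $p^*p=[\dom X]$, $pp^*p=p$ and $[I][J]=[I\cap J]$. If $p^2=p$, then $(p^*)^2=p^*$, so $p=(pp^*)(p^*p)$ is the class of an ideal. Hence $\Pic(A)$ is regular and its idempotents commute. Finally, $[Y]\le[X]$ means that $Y\cong(\ran Y)X$, and Lemma~\ref{lem:basic}(c) applies.
\end{proof}

We write $\ran[X]=\ran X$, and we identify an ideal with its class in $\Pic(A)$.

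\subsection{Central multipliers}

For an ideal $I$, let $\Z(I)$ be the automorphism group of the biset $I$. We write $za=az$ for the image of $a\in I$ under $z\in\Z(I)$. Thus $\Z(I)$ is the group of invertible central multipliers of $I$ (cf.\ \cite[Lemma 1.8]{DKM}). It is abelian, because $I=I^2$ and $z(z'(ab))=(za)(z'b)=z'(z(ab))$ for $a,b\in I$. By Lemma~\ref{lem:basic}(c) its elements restrict to any ideal contained in $I$. Hence
\[
\Z_A=\bigsqcup_I\Z(I)
\]
is a semilattice of abelian groups, in which $z\in\Z(I)$ and $z'\in\Z(J)$ are multiplied after restriction to $I\cap J$.

Let $z\in\Z(J)$, and let $x$ belong to a partial equivalence. We put $zx=(zr(x))x$ if $r(x)\in J$, and $xz=x(d(x)z)$ if $d(x)\in J$. Embeddings commute with these operations.

\begin{lem}\label{lem:aut}
The action $x\mapsto zx$ identifies $\Z(\ran X)$ with the automorphism group of $X$. Consequently, for any two embeddings $\f,\f':Y\to X$ there is a unique $z\in\Z(\ran Y)$ such that $\f'(y)=z\f(y)$ for all $y\in Y$.
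\end{lem}
\begin{proof}
Let $I=\ran X$. The map $x\mapsto zx$ is the automorphism $z\otimes\id$ of $I\otimes X\cong X$. Conversely, an automorphism $\f$ of $X$ gives the automorphism $\f\otimes\id$ of $X\otimes X^*\cong I$, that is, an element $z_\f\in\Z(I)$ with $z_\f\la x,y\ra=\la\f(x),y\ra$. These constructions are mutually inverse, since $z_\f x=\la\f(x),x\ra x=\f(x)d(x)=\f(x)$ and $\la zx,y\ra=z\la x,y\ra$. The second assertion follows because $\f$ and $\f'$ have the same image.
\end{proof}

Let $p=[X]$ and $z\in\Z(J)$. Applying Lemma~\ref{lem:aut} to $XJ$, we obtain a unique $\lb_p(z)\in\Z(\ran(XJ))$ such that
\[
\lb_p(z)x=xz\quad\text{for all }x\in XJ.
\]
It depends only on $p$ and $z$. Since $x\otimes y=xr(y)\otimes y$, we have
\begin{align}\label{eq:move}
x\otimes zy=\lb_p(z)(x\otimes y)\quad\text{for }x\in X,\ y\in JY.
\end{align}

\begin{lem}\label{lem:lambda}
Each $\lb_p$ is an endomorphism of $\Z_A$, and $\lb_p\lb_q=\lb_{pq}$. For an ideal $I$ and $z\in\Z(J)$, the element $\lb_I(z)$ is the restriction of $z$ to $I\cap J$.
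\end{lem}
\begin{proof}
The first and the last assertions are immediate from the definition. Let $p=[X]$, $q=[Y]$ and $z\in\Z(J)$. The elements of $(X\otimes Y)J$ are the tensors $x\otimes y$ with $y\in YJ$. For them \eqref{eq:move} gives $(x\otimes y)z=x\otimes\lb_q(z)y=\lb_p(\lb_q(z))(x\otimes y)$.
\end{proof}

\subsection{Partial homomorphisms and their cohomology}

\begin{defn}
A \emph{partial homomorphism} from $S$ to an inverse semigroup is an order-preserving map $\psi$ such that $\psi(s\m)=\psi(s)\m$ and $\psi(s)\psi(t)\le\psi(st)$ for all $s,t\in S$.
\end{defn}

For such a map
\begin{align}\label{eq:ph}
\psi(s)\psi(t)=\psi(s)\psi(s)\m\psi(st).
\end{align}
Indeed, the inequality $\le$ is clear, and the right-hand side is at most $\psi(s)\psi(s\m st)\le\psi(s)\psi(t)$. When $S$ is a group, we obtain the usual notion, which is the one used in \cite{DKM}.

Let $\psi:S\to\Pic(A)$ be a partial homomorphism. Put $\D_s=\ran\psi(s)$ and $\lb_s=\lb_{\psi(s)}$. By \eqref{eq:ph} and induction,
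\[
\D(s_1,\dots,s_n):=\D_{s_1}\D_{s_1s_2}\cdots\D_{s_1\cdots s_n}=\ran\bigl(\psi(s_1)\cdots\psi(s_n)\bigr).
\]
For $n\ge1$, an \emph{$n$-cochain} is a function $v$ on $S^n$ with $v(s_1,\dots,s_n)\in\Z(\D(s_1,\dots,s_n))$. Its coboundary is
\begin{align*}
(\dl^nv)(s_1,\dots,s_{n+1})={}&\lb_{s_1}(v(s_2,\dots,s_{n+1}))\prod_{k=1}^nv(s_1,\dots,s_ks_{k+1},\dots,s_{n+1})^{(-1)^k}\\
&\cdot v(s_1,\dots,s_n)^{(-1)^{n+1}}.
\end{align*}
The first factor belongs to $\Z(\D(s_1,\dots,s_{n+1}))$, and the others are defined on ideals containing $\D(s_1,\dots,s_{n+1})$. So $\dl^nv$ is an $(n+1)$-cochain. By Lemma~\ref{lem:lambda}, $\lb_s\lb_t(z)$ is a restriction of $\lb_{st}(z)$. Hence the usual cancellation, carried out on $\D(s_1,\dots,s_{n+2})$, shows that $\dl^{n+1}\dl^n$ is trivial.

\begin{defn}
The \emph{partial cohomology groups} determined by $\psi$ are $H^n(S,\Z_A)=\ker\dl^n/\im\dl^{n-1}$, $n\ge2$.
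\end{defn}

\section{Abstract kernel of an extension of \texorpdfstring{$A$}{A} by \texorpdfstring{$S$}{S}}\label{sec:kernel}

In this section we fix an epimorphism $\eta:A\to E(S)$. For $e\in E(S)$ we denote by $I_e$ the ideal $\{a\in A\mid\eta(a)\le e\}$.

\subsection{From an extension to its abstract kernel}

\begin{defn}[{\cite[Section VI.6]{Petrich}}]
A \emph{(normal) extension} of $A$ by $S$ along $\eta$ is an inverse semigroup $U$ with a monomorphism $i:A\to U$ and an epimorphism $j:U\to S$, such that $j\circ i=\eta$ and $i(A)=j\m(E(S))$. Extensions $(U,i,j)$ and $(U',i',j')$ are \emph{equivalent} if there is an isomorphism $\f:U\to U'$ with $\f\circ i=i'$ and $j'\circ\f=j$.
\end{defn}

Every epimorphism of inverse semigroups arises in this way. If $S$ is a group, then $\eta$ carries no information, and the condition becomes $i(A)=j\m(1)$, as in \cite{DK2,DKM}.

\begin{defn}
An \emph{abstract kernel} is a partial homomorphism $\psi:S\to\Pic(A)$ such that
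\begin{enumerate}[label=(AK\arabic*),leftmargin=2cm]
\item $\psi(e)=[I_e]$ for all $e\in E(S)$;
\item $ss\m\in\eta(\D_s)$ for all $s\in S$.
\end{enumerate}
\end{defn}

For a group $S$ this is just a partial homomorphism with $\psi(1)=1$.

\begin{prop}\label{prop:kernel}
Let $U$ be an extension, identify $A$ with $i(A)$, and put
\[
U(s)=\{x\in U\mid j(x)\le s\}.
\]
Then $U(s)$ is a partial equivalence, the multiplication of $U$ induces embeddings $U(s)\otimes U(t)\to U(st)$, and $s\mapsto[U(s)]$ is an abstract kernel. Equivalent extensions give the same abstract kernel.
\end{prop}
\begin{proof}
The set $U(s)$ is stable under multiplication by $A$. For $x,y\in U(s)$ the elements $j(xy\m)\le ss\m$ and $j(x\m y)\le s\m s$ are idempotents, so $xy\m,x\m y\in A$. Thus $U(s)$ is a partial equivalence, and $x\otimes y\mapsto xy$ preserves the brackets \eqref{eq:tensor}. Further, $x^*\mapsto x\m$ is an isomorphism $U(s)^*\to U(s\m)$, and $U(s)\subseteq U(t)$ for $s\le t$. By Proposition~\ref{prop:pic} we have a partial homomorphism. Clearly $U(e)=I_e$, and $\eta(xx\m)=ss\m$ for any $x\in j\m(s)$. Finally, an equivalence $U\to U'$ restricts to isomorphisms $U(s)\to U'(s)$.
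\end{proof}

We call $s\mapsto[U(s)]$ the \emph{abstract kernel of $U$}, and we say that $U$ is an \emph{extension of} this kernel.

\begin{lem}\label{lem:deg}
Let $\psi$ be an abstract kernel, $s\in S$, $e\in E(S)$ and $X\in\psi(s)$.
\begin{enumerate}[label=(\alph*)]
\item $\D_s\subseteq I_{ss\m}$, $\psi(es)=\psi(e)\psi(s)$ and $\psi(se)=\psi(s)\psi(e)$.
\item $\eta(r(x))=s\,\eta(d(x))s\m$ for all $x\in X$.
\item There is $x\in X$ with $\eta(r(x))=ss\m$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The inclusion follows from $\psi(s)\psi(s)\m\le\psi(ss\m)$. In particular $\D_{es}\subseteq I_e$, so \eqref{eq:ph} gives $\psi(e)\psi(s)=I_e\psi(es)=\psi(es)$. Taking inverses, we get the last equality.

(b) Let $f=\eta(r(x))$ and $f'=\eta(d(x))$. Since $x\in XI_{f'}$ and $[XI_{f'}]=\psi(sf')$, we have $r(x)\in\D_{sf'}$, so $f\le sf's\m$ by (a). Symmetrically $f'\le s\m fs$, whence $sf's\m\le f$.

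(c) By (AK2) there is $a=\la x,y\ra$ with $\eta(a)=ss\m$. As $a=r(x)a$, we have $\eta(r(x))\ge ss\m$, and (a) gives equality.
\end{proof}

For $x\in X\in\psi(s)$ we define the \emph{degree}
\[
\deg x=\eta(r(x))s=s\,\eta(d(x))\le s.
\]
The two expressions agree by Lemma~\ref{lem:deg}, which also shows that $(\deg x)(\deg x)\m=\eta(r(x))$. For $X=U(s)$ we have $\deg x=j(x)$.

\subsection{The obstruction and the existence of an extension}

We now fix an abstract kernel $\psi$.

\begin{defn}
A \emph{factor system} $\X$ for $\psi$ consists of pairwise disjoint representatives $X_s\in\psi(s)$, $s\in S$, and embeddings $X_s\otimes X_t\to X_{st}$, written $x\otimes y\mapsto x\cdot y$. It is \emph{associative} if the product $\cdot$ on $\bigsqcup_sX_s$ is associative. An \emph{isomorphism} of factor systems is a family of isomorphisms $\f_s:X_s\to X'_s$ with $\f_{st}(x\cdot y)=\f_s(x)\cdot\f_t(y)$.
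\end{defn}

Factor systems exist by Proposition~\ref{prop:pic}. An extension $U$ of $\psi$ gives an associative factor system $\X(U)$, formed by disjoint copies of the bisets $U(s)$.

Let $\X$ be a factor system, $x\in X_s$ and $y\in X_t$. By \eqref{eq:move},
\begin{align}\label{eq:central}
(zx)\cdot y=z(x\cdot y),\qquad x\cdot(zy)=\lb_s(z)(x\cdot y),
\end{align}
whenever the left-hand sides are defined. Since $d(xr(y))=d(x)r(y)$, formula \eqref{eq:r-tensor} and Lemma~\ref{lem:deg}(b) give
\begin{align}\label{eq:degmult}
\eta(r(x\cdot y))=\eta(r(x))\,s\,\eta(r(y))s\m,\qquad\deg(x\cdot y)=\deg x\deg y.
\end{align}

The two bracketings of a triple product are embeddings $X_s\otimes X_t\otimes X_u\to X_{stu}$. By Lemma~\ref{lem:aut} there is a unique $3$-cochain $\bt$ such that
\begin{align}\label{eq:beta}
x_1\cdot(x_2\cdot x_3)=\bt(s,t,u)\bigl((x_1\cdot x_2)\cdot x_3\bigr)
\end{align}
for all $x_1\in X_s$, $x_2\in X_t$, $x_3\in X_u$. We call $\bt$ the \emph{obstruction} of $\X$. Isomorphic factor systems have the same obstruction, and $\X$ is associative exactly when $\bt$ is trivial.

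\begin{lem}\label{lem:cocycle}
The obstruction $\bt$ is a $3$-cocycle.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_4$ belong to $X_s,X_t,X_u,X_q$, respectively, and put $y=((x_1\cdot x_2)\cdot x_3)\cdot x_4$. Using \eqref{eq:central} and \eqref{eq:beta}, we obtain on the one hand
\begin{align*}
x_1\cdot(x_2\cdot(x_3\cdot x_4))&=\bt(s,t,uq)\bigl((x_1\cdot x_2)\cdot(x_3\cdot x_4)\bigr)\\
&=\bt(s,t,uq)\bt(st,u,q)\,y,
\end{align*}
and on the other hand
\begin{align*}
x_1\cdot(x_2\cdot(x_3\cdot x_4))&=\lb_s(\bt(t,u,q))\bigl(x_1\cdot((x_2\cdot x_3)\cdot x_4)\bigr)\\
&=\lb_s(\bt(t,u,q))\bt(s,tu,q)\bigl((x_1\cdot(x_2\cdot x_3))\cdot x_4\bigr)\\
&=\lb_s(\bt(t,u,q))\bt(s,tu,q)\bt(s,t,u)\,y.
\end{align*}
By the uniqueness in Lemma~\ref{lem:aut}, the two coefficients of $y$ agree on $\D(s,t,u,q)$.
\end{proof}

For a $2$-cochain $v$, let $v\X$ be the factor system with the same bisets as $\X$ and the product $x\circ y=v(s,t)(x\cdot y)$, where $x\in X_s$, $y\in X_t$.

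\begin{lem}\label{lem:change}
Every factor system for $\psi$ is isomorphic to $v\X$ for some $2$-cochain $v$. The obstruction of $v\X$ is $\bt\,\dl^2v$.
\end{lem}
\begin{proof}
Any factor system can be transported to the bisets $X_s$, and the first assertion then follows from Lemma~\ref{lem:aut}. For the second one, \eqref{eq:central} gives
\begin{align*}
x_1\circ(x_2\circ x_3)&=\lb_s(v(t,u))v(s,tu)\bigl(x_1\cdot(x_2\cdot x_3)\bigr),\\
(x_1\circ x_2)\circ x_3&=v(s,t)v(st,u)\bigl((x_1\cdot x_2)\cdot x_3\bigr).\qedhere
\end{align*}
\end{proof}

It remains to build an extension from an associative factor system. The semigroup $\bigsqcup_sX_s$ is too large when $S$ is not a group, as an element of an extension $U$ lies in several of the sets $U(s)$. We shall recover the necessary identifications from the product. A similar observation about Fell bundles over inverse semigroups is made in \cite{BM}.

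\begin{lem}\label{lem:iota}
Let $\X$ be an associative factor system. For each $e\in E(S)$ there is a unique isomorphism of bisets $\iota_e:I_e\to X_e$ with $\iota_e(a)\cdot\iota_e(b)=\iota_e(ab)$. Moreover, for $e,f\in E(S)$, $a\in I_e$, $b\in I_f$ and $x\in X_s$:
\begin{enumerate}[label=(\alph*)]
\item the formula $\rho_{e,s}(ax)=\iota_e(a)\cdot x$ defines an isomorphism $\rho_{e,s}:I_eX_s\to X_{es}$;
\item $\iota_e(a)\cdot x=ax$ if $es=s$, and $x\cdot\iota_e(a)=xa$ if $se=s$;
\item $\iota_e(a)\cdot\iota_f(b)=\iota_{ef}(ab)$;
\item $x\cdot\iota_f(b)=\iota_{sfs\m}(r(xb))\cdot(xb)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take any isomorphism $\iota:I_e\to X_e$. Lemma~\ref{lem:aut}, applied to two embeddings of $I_e\otimes I_e$, gives $z\in\Z(I_e)$ with $\iota(a)\cdot\iota(b)=z\iota(ab)$. Every isomorphism $I_e\to X_e$ has the form $\iota'=z'\iota$ with $z'\in\Z(I_e)$, and $\iota'(a)\cdot\iota'(b)=z'z\,\iota'(ab)$ by \eqref{eq:central}. So $\iota'$ is multiplicative precisely for $z'=z\m$.

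(a) The map is the embedding $I_eX_s\cong I_e\otimes X_s\cong X_e\otimes X_s\to X_{es}$. It is onto by Lemmas~\ref{lem:deg}(a) and~\ref{lem:basic}(c).

(b) If $es=s$, then $\D_s\subseteq I_e$, so $X_s=I_eI_eX_s$ and $\rho=\rho_{e,s}$ is an automorphism of $X_s$. For $a,a'\in I_e$ associativity yields
\[
\rho(\rho(aa'x))=\rho(a\rho(a'x))=\iota_e(a)\cdot\iota_e(a')\cdot x=\iota_e(aa')\cdot x=\rho(aa'x).
\]
Hence $\rho^2=\rho$, and $\rho=\id$. The second formula is symmetric.

(c) Let $y=\iota_e(a)\cdot\iota_f(b)\in X_{ef}$ and $c=r(y)$. By \eqref{eq:r-tensor}, $c=r(ab)\in I_{ef}$. Using (b) three times, we get
\[
y=cy=\iota_{ef}(c)\cdot\iota_e(a)\cdot\iota_f(b)=\iota_{ef}(c)ab=\iota_{ef}(ab).
\]

(d) Let $y=x\cdot\iota_f(b)\in X_{sf}$, $c=r(y)=r(xb)$ and $g=sfs\m$. Then $c\in\D_{sf}\subseteq I_g$. Since $gs=sf$, we have $g(sf)=sf$ and $(gs)f=gs$. So (b) gives
\[
y=cy=\iota_g(c)\cdot x\cdot\iota_f(b)=(\iota_g(c)\cdot x)b=\iota_g(c)\cdot(xb).\qedhere
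\]
\end{proof}

\begin{prop}\label{prop:build}
Every associative factor system $\X$ for $\psi$ is isomorphic to $\X(U)$ for some extension $U$ of $\psi$.
\end{prop}
\begin{proof}
Put
\[
U=\bigsqcup_{s\in S}\{x\in X_s\mid\deg x=s\},\qquad j(x)=\deg x,\qquad i(a)=\iota_{\eta(a)}(a).
\]
By \eqref{eq:degmult} and Lemma~\ref{lem:deg}(c), $U$ is a semigroup and $j:U\to S$ is an epimorphism. The elements of degree $e$ in $X_e$ are the $\iota_e(a)$ with $\eta(a)=e$. So $i$ is a bijection onto $j\m(E(S))$ with $j\circ i=\eta$, and it is a homomorphism by Lemma~\ref{lem:iota}(c).

For $x\in X_s$ define
\[
\pi(x)=i(r(x))\cdot x=x\cdot i(d(x)).
\]
The two expressions agree by Lemma~\ref{lem:iota}(d) with $b=d(x)$ and $f=\eta(d(x))$. By Lemma~\ref{lem:iota}(b), $\pi$ is the identity on $U$. Let $s'\le s$ and $e=s'(s')\m$, so that $s'=es$. Both in $X_s$ and in $X_{s'}$, the elements of degree $s'$ are those with $\eta(r(x))=e$. On these elements of $X_s$ the map $\pi$ coincides with $\rho_{e,s}$, which is an isomorphism $I_eX_s\to X_{s'}$ and thus preserves $r$. Therefore
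\begin{align}\label{eq:pi}
\pi\text{ maps }X_s\text{ bijectively onto }U(s)=\{x\in U\mid j(x)\le s\}.
\end{align}

Let $a\in A$, $x\in X_s$ and $h=\eta(a)\eta(r(x))=\eta(r(ax))$. Then
\begin{align}\label{eq:equivariant}
i(a)\cdot\pi(x)=\iota_h(ar(x))\cdot x=\rho_{h,s}(ax)=\pi(ax),
\end{align}
and symmetrically $\pi(x)\cdot i(a)=\pi(xa)$.

Next let $y\in X_t$. Put $e=\eta(r(x))$, $f=\eta(r(y))$, $g=sfs\m$ and $c=r(xr(y))=r(x\cdot y)$. Then $r(x)c=c$, and $\eta(c)=eg$ by \eqref{eq:degmult}. Parts (d) and (c) of Lemma~\ref{lem:iota} give
\begin{align*}
\pi(x)\cdot\pi(y)&=\iota_e(r(x))\cdot x\cdot\iota_f(r(y))\cdot y\\
&=\iota_e(r(x))\cdot\iota_g(c)\cdot(xr(y))\cdot y=\iota_{eg}(c)\cdot(x\cdot y)=\pi(x\cdot y).
\end{align*}

We now check that $U$ is inverse. Its idempotents lie in $i(A)$, so they commute. Let $x\in U$ and $j(x)=s$. Since $X_{s\m}\cong X_s^*$, there is $y\in X_{s\m}$ with $r(y)=d(x)$. We have $\deg y=\eta(d(x))s\m=s\m$, so $y\in U$ and $x\cdot y=i(a)$ for some $a\in A$. Here $aa\m=r(x\cdot y)=r(x)$. Hence
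\[
x\cdot(y\cdot i(a\m))\cdot x=i(r(x))\cdot x=\pi(x)=x,
\]
and $U$ is regular.

Thus $U$ is an extension. By \eqref{eq:pi}, \eqref{eq:equivariant} and its mirror image, the maps $\pi:X_s\to U(s)$ are isomorphisms of bisets, and we have seen that they respect products. So $U$ has kernel $\psi$ and $\X\cong\X(U)$.
\end{proof}

\begin{thrm}\label{thm:exist}
Let $A$ and $S$ be arbitrary inverse semigroups, $\eta:A\to E(S)$ an epimorphism and $\psi:S\to\Pic(A)$ an abstract kernel. The obstructions of the factor systems for $\psi$ form a single cohomology class $\Obs(\psi)\in H^3(S,\Z_A)$. There exists an extension of $A$ by $S$ with abstract kernel $\psi$ if and only if $\Obs(\psi)$ is trivial.
\end{thrm}
\begin{proof}
The first assertion follows from Lemmas~\ref{lem:cocycle} and~\ref{lem:change}. Hence $\Obs(\psi)$ is trivial exactly when $\psi$ has an associative factor system. An extension provides one by Proposition~\ref{prop:kernel}, and the converse is Proposition~\ref{prop:build}.
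\end{proof}

\subsection{Classification of the extensions with a given kernel}

\begin{lem}\label{lem:equiv}
Extensions $U$ and $U'$ of $\psi$ are equivalent if and only if $\X(U)\cong\X(U')$.
\end{lem}
\begin{proof}
An equivalence clearly restricts to an isomorphism of factor systems. Conversely, let $\f_s:U(s)\to U'(s)$ form such an isomorphism. Each $\f_s$ preserves $r$, hence the degree, so it maps $j\m(s)$ bijectively onto $(j')\m(s)$. Define $\f(x)=\f_{j(x)}(x)$. This is a bijection $U\to U'$ with $j'\circ\f=j$, and it is a homomorphism because $\f_{st}(xy)=\f_s(x)\f_t(y)$. For $e\in E(S)$ the map $\f_e$ is a multiplicative automorphism of the biset $I_e$. By the uniqueness in Lemma~\ref{lem:iota} it is the identity. So $\f$ fixes $A$ pointwise.
\end{proof}

\begin{thrm}\label{thm:class}
Under the hypotheses of Theorem~\ref{thm:exist}, suppose that $\Obs(\psi)$ is trivial. Then $H^2(S,\Z_A)$ acts freely and transitively on the set of equivalence classes of all extensions of $A$ by $S$ with abstract kernel $\psi$.
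\end{thrm}
\begin{proof}
By Proposition~\ref{prop:build} and Lemma~\ref{lem:equiv}, we may replace this set by the set of isomorphism classes of associative factor systems. An isomorphism $\X\to\X'$ is also an isomorphism $v\X\to v\X'$. So, by Lemma~\ref{lem:change}, the rule $\X\mapsto v\X$ defines a transitive action of $\ker\dl^2$ on this set.

Let us find the stabilizer of the class of $\X$. By Lemma~\ref{lem:aut}, a family of automorphisms of the bisets $X_s$ is given by a $1$-cochain $\varepsilon$. In view of \eqref{eq:central}, it is an isomorphism $v\X\to\X$ if and only if
\[
\varepsilon(st)v(s,t)=\varepsilon(s)\lb_s(\varepsilon(t))\quad\text{for all }s,t\in S,
\]
that is, $v=\dl^1\varepsilon$. The stabilizer is therefore $\im\dl^1$.
\end{proof}

\section{Semilattices of groups and realization of obstructions}\label{sec:clifford}

In this section $A=\bigsqcup_{e\in E(A)}A_e$ is a semilattice of groups. An invertible multiplier $m$ of an ideal $I$ is then the same as a family $m_e\in A_e$, $e\in E(I)$, with $fm_e=m_f$ for $f\le e$. It acts on $a\in A_e$ by $ma=m_ea$ and $am=am_e$. The group $\Z(I)$ consists of the families with all $m_e\in C(A)$, so it is the group of invertible multipliers of $C(I)=C(A)\cap I$ (cf.\ \cite[Proposition 1.14]{DKM}). We write $\mu(m)$ for the conjugation $a\mapsto mam\m$. If $\0$ is an isomorphism between ideals, then $m^\0$ denotes the multiplier with components $(m^\0)_{\0(e)}=\0(m_e)$, $e\in E(I\cap\dom\0)$.

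\subsection{Admissible extensions}

Following \cite{DKM}, let $\Sigma(A)$ be the inverse monoid of isomorphisms between ideals of $A$. Its quotient $\varsigma(A)$ is obtained by identifying $\0$ and $\f$ when they have the same domain and range and $\0=\mu(m)\f$ for an invertible multiplier $m$ of this range. For $\0\in\Sigma(A)$ let $X_\0=\{a\dl_\0\mid a\in\ran\0\}$, where $\dl_\0$ is a symbol. This is a partial equivalence with
\begin{gather*}
c(a\dl_\0)=ca\dl_\0,\qquad(a\dl_\0)c=\0(\0\m(a)c)\dl_\0,\\
\la a\dl_\0,b\dl_\0\ra=ab\m,\qquad[a\dl_\0,b\dl_\0]=\0\m(a\m b).
\end{gather*}

\begin{lem}\label{lem:varsigma}
The map $a\dl_\0\otimes b\dl_\f\mapsto\0(\0\m(a)b)\dl_{\0\f}$ is an isomorphism $X_\0\otimes X_\f\to X_{\0\f}$. If $\0$ and $\f$ have the same domain and range, then the isomorphisms $X_\0\to X_\f$ are the maps $a\dl_\0\mapsto am\dl_\f$, where $m$ is an invertible multiplier of $\ran\0$ with $\0=\mu(m)\f$. Consequently, $\0\mapsto[X_\0]$ induces a monomorphism $\varsigma(A)\to\Pic(A)$.
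\end{lem}
\begin{proof}
The first map is a surjective biset map which preserves the brackets. An isomorphism $X_\0\to X_\f$ preserves $r$, so it sends $e\dl_\0$ to $m_e\dl_\f$ with $m_e\in A_e$. Compatibility with the left action means that the $m_e$ form an invertible multiplier $m$ and that the map is $a\dl_\0\mapsto am\dl_\f$. Since $xc=x(d(x)c)$, compatibility with the right action need only be tested on $c\in\dom\0$. There it reads $a\0(c)m=am\f(c)$ for all $a\in\ran\0$, that is, $\0=\mu(m)\f$. Finally, $\dom X_\0=\dom\0$ and $\ran X_\0=\ran\0$ are isomorphism invariants.
\end{proof}

We shall regard $\varsigma(A)$ as a submonoid of $\Pic(A)$. Let $\psi$ be an abstract kernel with values in $\varsigma(A)$, say $\psi(s)=[X_{\0_s}]$, and write $\dl_s$ for $\dl_{\0_s}$. Then $\lb_s(z)=z^{\0_s}$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:varsigma}, the factor systems on the bisets $X_{\0_s}$ are given by
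\begin{align}\label{eq:crossed}
a\dl_s\cdot b\dl_t=\0_s(\0_s\m(a)b)w_{s,t}\dl_{st},
\end{align}
where the $w_{s,t}$ are any invertible multipliers of the ideals $\D(s,t)$ such that
\begin{align}\label{eq:w}
\0_s\0_t=\mu(w_{s,t})\0_{st}\quad\text{on }\dom(\0_s\0_t).
\end{align}
Take $e\in E(\D(s,t,u))$ and substitute $e\dl_s$, $\0_s\m(e)\dl_t$ and $\0_t\m\0_s\m(e)\dl_u$ into \eqref{eq:beta}. We find that the obstruction is determined by
\begin{align}\label{eq:betaw}
w_{t,u}^{\0_s}\,w_{s,tu}=\bt(s,t,u)\,w_{s,t}\,w_{st,u}\quad\text{on }\D(s,t,u).
\end{align}

Now let $S=G$ be a group. A \emph{twisted partial action} of $G$ on $A$ is a pair $(\0,w)$, with $\0_g:\D_{g\m}\to\D_g$ in $\Sigma(A)$ and $w_{g,h}$ an invertible multiplier of $\D_g\D_{gh}$, such that $\0_1=\id_A$, $\ran(\0_g\0_h)=\D_g\D_{gh}$, the multipliers $w_{1,g}$ and $w_{g,1}$ are trivial, and \eqref{eq:w} and \eqref{eq:betaw} hold with trivial $\bt$. Its \emph{crossed product} is $\bigsqcup_g\D_g\dl_g$ with the multiplication \eqref{eq:crossed}. By \cite[Proposition 5.15 and Theorem 6.12]{DK2}, an extension of $A$ by $G$ is admissible if and only if it is equivalent to such a crossed product. The abstract kernel which \cite{DKM} assigns to this extension sends $g$ to the class of $\0_g$ in $\varsigma(A)$.

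\begin{prop}\label{prop:adm}
An extension of a semilattice of groups $A$ by a group $G$ is admissible if and only if its abstract kernel takes values in $\varsigma(A)$. For kernels with values in $\varsigma(A)$, Theorems~\ref{thm:exist} and~\ref{thm:class} reduce to \cite[Theorems 2.15 and 2.22]{DKM}.
\end{prop}
\begin{proof}
For a crossed product $U$ we have $U(g)=X_{\0_g}$. So its abstract kernel takes values in $\varsigma(A)$ and agrees with that of \cite{DKM}. Conversely, suppose that there are isomorphisms $U(g)\cong X_{\0_g}$. We choose them so that $\0_1=\id_A$ and $a\in U(1)$ corresponds to $a\dl_1$. The multiplication of $U=\bigsqcup_gU(g)$ then has the form \eqref{eq:crossed}, with trivial $w_{1,g}$, $w_{g,1}$ and $\bt$. Thus $U$ is a crossed product.

For such kernels, our description of $\Z(I)$ and the formula $\lb_g(z)=z^{\0_g}$ identify our cochain complex with the one defining $H^n(G,C(A))$ in \cite{DK3,DKM}. Formula \eqref{eq:betaw} is the definition of the obstruction in \cite[Lemma 2.4]{DKM}.
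\end{proof}

\begin{rem}
The case treated by Lausch \cite{Lausch} is that of an idempotent-separating $\eta$. Here every kernel takes values in $\varsigma(A)$. Indeed, for $x\in X\in\psi(s)$ of degree $s$, the formula $\0(b)=\la xb,x\ra$ defines an isomorphism $d(x)A\to r(x)A$, and $a\dl_\0\mapsto ax$ is an isomorphism $X_\0\to X$. The ideals $\D(s_1,\dots,s_n)$ are principal, and $\Z(eA)=C(A)\cap A_e$, so the cochains take values in $C(A)$, as they do there.
\end{rem}

\subsection{Two examples}

The first example shows that the enlargement of $\varsigma(A)$ is already needed for small commutative semigroups.

\begin{exm}
Let $Y=\{e,f,o\}$ be the semilattice with $ef=o$, and let $V=\mathbb Z_2\times\mathbb Z_2$. Consider the subsemigroup
\[
U=(\{e\}\times\la(0,1)\ra)\cup(\{f\}\times\la(1,1)\ra)\cup(\{o\}\times V)
\]
of $Y\times V$. The last coordinate $j:U\to\mathbb Z_2$ makes $U$ an extension of $A=j\m(0)$ by $\mathbb Z_2$. Identify $E(A)$ with $Y$. The only elements $x,y\in j\m(1)$ with $r(x)=e$ and $r(y)=f$ are $(e,(0,1))$ and $(f,(1,1))$, and $ox\ne oy$. In a biset $X_\0$ with range $A$, however, $o(e\dl_\0)=o(f\dl_\0)$. Hence $U$ is not admissible.
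\end{exm}

If $A$ is commutative, then a kernel with values in $\varsigma(A)$ has trivial obstruction, since all the $w_{s,t}$ may be taken trivial. This fails in $\Pic(A)$.

\begin{exm}
Let $B=\{e_{11},e_{12},e_{21},e_{22},0\}$ be the semigroup of $2\times2$ matrix units with zero, and let $\Delta=\la\alpha,\sigma\mid\alpha^2=\sigma^2=(\alpha\sigma)^4=1\ra$ be the dihedral group of order $8$. Put $c=(\alpha\sigma)^2$, $N=\{1,c\}$ and $V=N\cup\alpha N$. Then $c$ is central, $V$ is abelian and $\sigma\alpha\sigma=c\alpha$. In $B\times\Delta$ consider
\begin{align*}
A&=(\{e_{11},e_{22}\}\times N)\cup(\{0\}\times V),\\
X&=(\{e_{12}\}\times\sigma N)\cup(\{e_{21}\}\times\alpha\sigma N)\cup(\{0\}\times\sigma V).
\end{align*}
The semigroup $A$ is commutative, and $X$ is a partial equivalence with $\ran X=\dom X=A$. Let $\Delta$ act by multiplication on the second coordinate. Then $XX=\alpha A$, and $\alpha$ commutes with $A$. So $x\otimes y\mapsto\alpha xy$ is a surjective biset map $X\otimes X\to A$ preserving the brackets. Hence $[X]^2=1$, and $\psi(g)=[X]$ defines an abstract kernel of $G=\{1,g\}$.

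Take the factor system with $X_1=A$ and $X_g=X$ in which $x\cdot y=\alpha xy$ for $x,y\in X$, and the other products are given by the actions of $A$. Since $x\alpha=c\alpha x$ for $x\in X$, we get $\bt(g,g,g)=c$, and all other values of $\bt$ are trivial. Here $\Z(A)=N$, with trivial action. Every coboundary satisfies $(\dl^2v)(g,g,g)(\dl^2v)(g,1,g)=1$, so $\Obs(\psi)$ is non-trivial and $\psi$ has no extension.

On the other hand, let $\0$ be the automorphism of $A$ which interchanges $e_{11}$ and $e_{22}$ and conjugates the second coordinate by $\sigma$. Both in $X$ and in $X_\0$ one has $\la xb,x\ra=\0(d(x)b)$ for all $x$ and all $b\in A$, and the kernel $g\mapsto[X_\0]$ is that of the semidirect product $A\rtimes G$. Thus the obstruction is not determined by the conjugation action on $A$, which is the information retained by the kernels of \cite{Lausch}.
\end{exm}

\subsection{Every class is an obstruction}\label{sec:real}

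\begin{defn}
A \emph{partial $S$-module} is a semilattice of abelian groups $C$ with an epimorphism $\eta:C\to E(S)$ and an abstract kernel $s\mapsto\0_s$ with values in $\varsigma(C)=\Sigma(C)$. We write $H^n(S,C)$ for $H^n(S,\Z_C)$.
\end{defn}

If $S$ is a group, these are the (not necessarily unital) partial modules of \cite{DK3} and their cohomology groups. If $\eta$ is idempotent-separating, they are the modules of \cite{Lausch}.

Let $\psi:S\to\varsigma(A)$ be an abstract kernel. Conjugation by a multiplier fixes the center, so the restrictions of representatives of the $\psi(s)$ make $C=C(A)$ a partial $S$-module, and $H^n(S,\Z_A)=H^n(S,C)$. We then say that $(A,\psi)$ is a \emph{kernel with center $C$}.

\begin{lem}\label{lem:lift}
Let $(C,\eta,\0)$ be a partial $S$-module and $A$ a semilattice of groups with $C(A)=C$. Extend $\eta$ to $A$ by $\eta(a)=\eta(aa\m)$. Suppose that the maps $\hat\0_s\in\Sigma(A)$ restrict to $\0_s$ on $C$ and satisfy \eqref{eq:w} for some invertible multipliers $w_{s,t}$ of $\ran(\hat\0_s\hat\0_t)$. Then $\psi(s)=[X_{\hat\0_s}]$ defines a kernel with center $C$.
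\end{lem}
\begin{proof}
An ideal is determined by its idempotents, and these lie in $C$. So (AK2) and all equalities between domains and ranges pass from $\0$ to $\hat\0$. Condition \eqref{eq:w} gives $\psi(s)\psi(t)\le\psi(st)$. For $e\in E(S)$ the map $\hat\0_e$ is an automorphism of $I_e$ with $\hat\0_e^2=\mu(w_{e,e})\hat\0_e$. Thus $\hat\0_e=\mu(w_{e,e})$, which is (AK1).

It follows that $\psi(s)\psi(s\m)$ is an idempotent with range $\ran\psi(s)$, so it equals $\psi(s)\psi(s)\m$. As $\ran\psi(s\m)=\ran\psi(s)\m$, multiplication by $\psi(s)\m$ on the left yields $\psi(s\m)=\psi(s)\m$. Finally, the two sides of $\psi(e)\psi(s)\le\psi(es)$ have the same range by Lemma~\ref{lem:deg}(a) applied to $\0$. Hence $\psi(es)=\psi(e)\psi(s)\le\psi(s)$, and $\psi$ preserves the order.
\end{proof}

The classical realization in \cite{EM} uses free groups. We use instead the standard device of dimension shifting with a coinduced module, followed by a wreath product which cuts the center down to $C$.

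\begin{thrm}\label{thm:real}
Let $S$ be an inverse semigroup and $C$ a partial $S$-module. Every element of $H^3(S,C)$ equals $\Obs(\psi)$ for some kernel $(A,\psi)$ with center $C$. If $S$ and $C$ are finite, then $A$ can be chosen finite.
\end{thrm}
\begin{proof}
Let $\bt$ be a $3$-cocycle. In this proof $e$ and $f$ denote idempotents of $C$.

\emph{Step 1. A larger module.} Put
\[
R_f=\{p\in S\mid f\in\D_p,\ \eta(f)=pp\m\},\qquad P_e=\{(f,p)\mid f\le e,\ p\in R_f\}.
\]
Note that $\eta(f)\in R_f$. Let $f\in\D_{t\m}$ and $p\in R_f$. Then $\0_t(f)\in\ran(\0_t\0_p)\subseteq\D_{tp}$. By Lemma~\ref{lem:deg} we have $\eta(\0_t(f))=tpp\m t\m$ and $t\m tp=p$. Therefore $p\mapsto tp$ is a bijection $R_f\to R_{\0_t(f)}$, whose inverse is multiplication by $t\m$.

Let $J_e$ be the abelian group of functions $\f$ on $P_e$ with $\f(f,p)\in C_f$. Restriction of functions makes $J=\bigsqcup_eJ_e$ a semilattice of abelian groups. We embed $C$ into $J$ by sending $c\in C_e$ to the function $(f,p)\mapsto fc$. For $e\in\D_{t\m}$ we extend $\0_t$ to an isomorphism $J_e\to J_{\0_t(e)}$ by
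\[
(\0_t\f)(\0_t(f),tp)=\0_t(\f(f,p)).
\]
These maps commute with restrictions, and $\0_s\0_t=\0_{st}$ on $J_e$ for $e\in\dom(\0_s\0_t)$.

\emph{Step 2. The cocycle $\bt$ is a coboundary in $J$.} For $e\in\D(s,t)$ define $v(s,t)_e\in J_e$ by
\[
v(s,t)_e(f,p)=\bigl(\lb_p(\bt(p\m,s,t))\bigr)_f.
\]
This makes sense, since $\lb_p(\bt(p\m,s,t))$ is a multiplier of $\D_p\D(s,t)$, an ideal containing $f$. The right-hand side does not involve $e$, so the elements $v(s,t)_e$ form an invertible multiplier $v(s,t)$ of the corresponding ideal of $J$. We claim that
\begin{align}\label{eq:dv}
v(t,u)^{\0_s}\,v(s,tu)=\bt(s,t,u)\,v(s,t)\,v(st,u)
\end{align}
at every $e\in\D(s,t,u)$. Let $(f,p)\in P_e$. By Step 1 we have $s\m p\in R_{\0_s\m(f)}$ and $ss\m p=p$. So the value of $v(t,u)^{\0_s}$ at $(f,p)$ is
\[
\bigl(\lb_s\lb_{s\m p}(\bt(p\m s,t,u))\bigr)_f=\bigl(\lb_p(\bt(p\m s,t,u))\bigr)_f.
\]
The cocycle identity at $(p\m,s,t,u)$ says that
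\[
\bt(p\m s,t,u)\bt(p\m,s,tu)=\lb_{p\m}(\bt(s,t,u))\bt(p\m,s,t)\bt(p\m,st,u)
\]
on $\D(p\m,s,t,u)$. Applying $\lb_p$ and taking the component at $f\in\D_p\D(s,t,u)$, we obtain \eqref{eq:dv} at $(f,p)$.

\emph{Step 3. A permutation representation.} Put
\[
\Omega_e=\{(f,p,k)\mid(f,p)\in P_e,\ k\in J_f/C_f\}.
\]
The group $J_e$ acts on $\Omega_e$ by $\f(f,p,k)=(f,p,\f|_{P_f}\,k)$. The subgroup $C_e$ acts trivially, and the points with $f=e$ show that $C_e$ is exactly the kernel of the action. For $e\in\D_{t\m}$ define a bijection $\tau_t:\Omega_e\to\Omega_{\0_t(e)}$ by
\[
\tau_t(f,p,k)=\bigl(\0_t(f),\ tp,\ \0_t(k)\,v(t,p)_{\0_t(f)}\bigr).
\]
Here $\0_t(f)\in\D(t,p)$, as seen in Step 1. Clearly $\tau_t(\f\omega)=\0_t(\f)\tau_t(\omega)$ for $\f\in J_e$ and $\omega\in\Omega_e$.

Let $e\in\dom(\0_s\0_t)$. The points $\tau_s\tau_t(f,p,k)$ and $v(s,t)\tau_{st}(f,p,k)$ have the same first two coordinates. Their third coordinates are obtained from $\0_{st}(k)$ by multiplication by the components at $\0_{st}(f)$ of $v(t,p)^{\0_s}v(s,tp)$ and $v(s,t)v(st,p)$, respectively. By \eqref{eq:dv} these differ by an element of $C$. Hence
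\begin{align}\label{eq:tau}
\tau_s\tau_t=v(s,t)\,\tau_{st}\quad\text{on }\Omega_e.
\end{align}

\emph{Step 4. The kernel.} Let $H$ be the symmetric group on three letters, and let
\[
A_e=H^{\Omega_e}\rtimes J_e,
\]
where $J_e$ acts on functions $h:\Omega_e\to H$ by $(\f h)(\omega)=h(\f\m\omega)$. For $f\le e$ the subset $\Omega_f\subseteq\Omega_e$ is $J_e$-invariant, and $J_e$ acts on it through $J_f$. So restriction is a homomorphism $A_e\to A_f$, and $A=\bigsqcup_eA_e$ is a semilattice of groups. It is finite if $S$ and $C$ are.

Suppose that $(h,\f)$ is central in $A_e$. Conjugation by $(h,\f)$ takes a function with support $\{\omega\}$ to a function with support $\{\f\omega\}$. Thus $\f$ acts trivially on $\Omega_e$, that is, $\f\in C_e$. Then $h$ is central in $H^{\Omega_e}$, so $h=1$. Conversely, $C_e$ is central in $A_e$, and it restricts into $C_f$ for $f\le e$. Therefore $C(A)=C$.

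For $e\in\D_{t\m}$ and $(h,\f)\in A_e$ put
\[
\hat\0_t(h,\f)=(h\circ\tau_t\m,\ \0_t(\f)).
\]
By Step 3 this is an isomorphism $A_e\to A_{\0_t(e)}$. It commutes with restrictions, so we obtain an element $\hat\0_t\in\Sigma(A)$ which restricts to $\0_t$ on $C$. Let $w_{s,t}$ be the multiplier with components $(1,v(s,t)_e)$. By \eqref{eq:tau} and the commutativity of $J$, condition \eqref{eq:w} holds for $\hat\0$ and $w$. Lemma~\ref{lem:lift} now provides a kernel $(A,\psi)$ with center $C$. Comparing \eqref{eq:betaw} with \eqref{eq:dv}, we see that $\bt$ is its obstruction.
\end{proof}

In particular, in \cite[Theorem 2.15]{DKM} no proper subset of the third partial cohomology group contains all the obstructions of kernels with a given center.

As in \cite{EM}, one can go further and recover the group structure. Let $(A',\psi')$ and $(A'',\psi'')$ be kernels with center $C$, and choose $(\0',w')$ and $(\0'',w'')$ for them as in \eqref{eq:w}. The groups
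\[
A_e=(A'_e\times A''_e)/\{(c,c\m)\mid c\in C_e\}
\]
form a semilattice of groups $A$. The natural maps $A'\to A$ and $A''\to A$ are injective, and their images commute and generate $A$. It follows that $C(A)=C$. The maps induced by $\0'_s\times\0''_s$, together with the multipliers induced by $(w'_{s,t},w''_{s,t})$, satisfy the hypotheses of Lemma~\ref{lem:lift}. We call the resulting kernel the \emph{product} of the given ones. It does not depend on the choices made. The product is commutative and associative up to isomorphisms of kernels, meaning isomorphisms of semigroups which fix $C$ and intertwine the maps $\psi$. By \eqref{eq:betaw}, $\Obs$ is multiplicative.

Call kernels $K_1$ and $K_2$ with center $C$ \emph{similar} if $K_1L_1\cong K_2L_2$ for some kernels $L_1$ and $L_2$ with center $C$ that possess extensions.

\begin{cor}\label{cor:similar}
Two kernels with center $C$ are similar if and only if they have the same obstruction class. The similarity classes form an abelian group, and $\Obs$ maps it isomorphically onto $H^3(S,C)$.
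\end{cor}
\begin{proof}
Similar kernels have the same obstruction class by Theorem~\ref{thm:exist}. Suppose that $\Obs(K_1)=\Obs(K_2)=\xi$. By Theorem~\ref{thm:real} there is a kernel $K$ with $\Obs(K)=\xi\m$. The kernels $KK_2$ and $KK_1$ possess extensions by Theorem~\ref{thm:exist}, and $K_1(KK_2)\cong K_2(KK_1)$. So $\Obs$ is injective on similarity classes. It is multiplicative, and it is surjective by Theorem~\ref{thm:real}.
\end{proof}

\end{document}
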